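\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\Cl}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\Sc}{{\mathcal{S}}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\OP}{{\operatorname{OP}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Maps between noncommutative spin manifolds as unbounded $KK$-cycles}
\author{Claude}
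\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two even-dimensional noncommutative spin manifolds $(\A,H_A,D_A)$ and $(\B,H_B,D_B)$, we determine all smooth ways of writing $D_A$ as the product of an unbounded $KK$-cycle with $D_B$, up to a bounded curvature term. They correspond bijectively to the $*$-homomorphisms $\B\to\A$ that extend to the Clifford algebras and have bounded curvature. The last condition is automatic if $\B$ is a manifold, a noncommutative torus or a Connes--Landi deformation. No commutativity and no group action is assumed. The main step is to show that the vertical operator of such a homomorphism has compact resolvent, which we derive from a monotonicity formula produced by the orientation cycle of $\B$. Between manifolds the factorizations are exactly the Riemannian submersions, and between flat noncommutative tori they are all affine.
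\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A noncommutative spin manifold is a spectral triple $(\A,H,D)$ subject to the conditions put forward by Connes in \cite{C96}. The evidence that these are the right objects is the reconstruction theorem \cite{C13}, by which the commutative ones are ordinary manifolds.

For the maps there are two rather different proposals. One may follow Gelfand duality and use $*$-homomorphisms that are compatible with the metric data, as in \cite{BCL}. Or one may follow the wrong-way functoriality of Connes and Skandalis \cite{CS}, where a $K$-oriented map $f:X\to Y$ enters through the identity
\begin{equation}
\label{eq:shriek}
[X]=f_!\otimes[Y]
\end{equation}
in $KK$-theory. This leads to the category of Mesland \cite{Mes}, see also \cite{KL}. A morphism is there an unbounded $KK$-cycle $(\E,S)$ in the sense of \cite{BJ}, equipped with a connection $\nabla$, whose product with one Dirac operator is the other.

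The second proposal has been tested on many examples. For a Riemannian submersion, Kaad and van Suijlekom \cite{KS1} lifted \eqref{eq:shriek} to an identity of the form
\begin{equation}
\label{eq:product}
D_A=S\otimes\Gamma_B+1\otimes_\nabla D_B+\kappa ,
\end{equation}
where $\Gamma_B$ is the grading and $\kappa$ is a bounded curvature term. For an embedding of codimension one, van Suijlekom and Verhoeven \cite{SV} found a family of cycles from whose products the Dirac operator emerges in a limit, once a divergent term is subtracted. Unbounded representatives of more general shriek classes are constructed in \cite{DGM}. Noncommutative factorizations have been obtained from actions of compact groups \cite{DS,BMS,FR,KS2,CM}, and from finite projective modules \cite{LRV,Cac}.

These works leave open the question that motivates \cite{SV}, namely what the maps of noncommutative geometry are. We make it precise in two parts. Does every factorization \eqref{eq:product} come from a map? And which maps give rise to a factorization, when there are neither charts nor a group to build it from? Our main result answers both, for the objects of Definition \ref{def:manifold} and the smooth factorizations of Definition \ref{def:factorization}.

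Write $\Cl_B$ for the algebra generated by $\B$ and $[D_B,\B]$. We call a unital $*$-homomorphism $\varphi:\B\to\A$ a \emph{Riemannian submersion} if the rule $[D_B,b]\mapsto[D_A,\varphi(b)]$ extends it to a homomorphism $\Cl_B\to\Cl_A$, and if its \emph{curvature} $[[D_A^2,\varphi(b)],\varphi(\Gamma_B)]$ has order zero for all $b\in\B$.

\begin{theorem*}
Let $\A$ and $\B$ be even-dimensional noncommutative spin manifolds. The equivalence classes of factorizations of $D_A$ over $\B$ are in canonical bijection with the Riemannian submersions $\varphi:\B\to\A$. The cycle attached to $\varphi$ defines a class $\varphi_!\in KK(A,B)$ with $[D_A]=\varphi_!\otimes[D_B]$.
\end{theorem*}

Thus the $KK$-theoretic morphisms turn out to be honest homomorphisms. We deduce the theorem from a criterion that applies to general finitely summable spectral triples: regular factorizations over $\B$ amount to compatible actions of the opposite Clifford algebra of $\B$ (Theorem \ref{thm:criterion}). This may be read as a version of Rieffel's imprimitivity theorem \cite{Rie} for the unbounded Kasparov product. It implies, for instance, that a regular spectral triple factorizes over any even-dimensional closed spin manifold sitting isometrically in its centre, so that each fibre inherits a spectral triple.

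The difficult point is that the vertical operator $S$ has compact resolvent on a Hilbert $C^*$-module. Classically this rests on local triviality and on Rellich's lemma along the fibres, and neither is available here. We replace them by a differential inequality for traces of resolvents of $D_A$ taken along the base. It comes from pairing a coboundary with the orientation cycle, a device borrowed from proofs of Connes' character formula \cite{C94,CPRS,SZ}. What we add is that the resulting estimate is uniform over the module, and that its defect is the square of $S$.

\medskip
Section \ref{sec:prelim} contains the definitions and three general lemmas. In section \ref{sec:module} we construct the module, the vertical operator and the connection. Section \ref{sec:analysis} proves the monotonicity formula and deduces that we have a $KK$-cycle with the correct product. In section \ref{sec:recovering} we recover the map from a factorization, and compute all factorizations between manifolds and between noncommutative tori.

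\section{Geometric preliminaries}
\label{sec:prelim}

Spectral triples are unital and even, with grading $\Gamma$. The norm closures $A,B$ of $\A,\B$ are assumed to be separable. Hilbert space inner products are linear in the second variable, and $\{\cdot,\cdot\}$ is the anticommutator.

For $n\in\Z$ let $H^n$ be the Sobolev space with norm $\|\xi\|_n=\|(1+|D|)^n\xi\|$, and let $H^\infty=\bigcap H^n$. An operator on $H^\infty$ has \emph{order} $k$, or belongs to $\op^k$, if it is bounded from $H^{n+k}$ to $H^n$ for all $n$. We use the same notation for operators between two spectral triples. With $\delta=[|D|,\cdot\,]$, put $\OP^0=\bigcap_j\dom\delta^j$ and $\OP^k=\OP^0(1+|D|)^k$. By \cite[Appendix B]{CMo} these spaces are closed under adjoints, $D\in\OP^1$, and
$$
\OP^k\subset\op^k,\qquad \OP^k\,\OP^l\subset\OP^{k+l},\qquad [D^2,\OP^k]\subset\OP^{k+1}.
$$
The first lemma is a familiar form of Nelson's commutator theorem.

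\begin{lemma}
\label{lem:flow}
A symmetric $V\in\OP^1$ generates a unitary group $e^{itV}$ that preserves $H^\infty$ and is locally uniformly bounded on each $H^n$. For $\psi\in H^\infty$ the map $t\mapsto e^{itV}\psi$ is smooth in $H^\infty$.
\end{lemma}
\begin{proof}
Let $V_j$ be the compression of $V$ to the spectral subspace $|D|\le j$, and let $\Theta=1+|D|$. For $n\geq0$ the operator $[\Theta^n,V]\Theta^{-n}$ is bounded. Hence $\Theta^nV_j\Theta^{-n}-V_j$ is bounded uniformly in $j$, and $e^{itV_j}$ has norm at most $e^{C_n|t|}$ on $H^n$. As $V_j\to V$ in norm from $H^{n+2}$ to $H^n$, Duhamel's formula shows that $e^{itV_j}\psi$ converges in $H^\infty$, locally uniformly in $t$. The limit defines a unitary group and solves $\psi'=iV\psi$. Negative $n$ follow by duality.
\end{proof}

We also need Sobolev norms with a parameter $\Lambda\geq1$. Put
$$
\rho=(1+D^2/\Lambda^2)^{-1},\qquad \|\xi\|_{n,\Lambda}=\|\rho^{-n/2}\xi\| .
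$$
Let $\Sc^k$ consist of the $\Lambda$-dependent operators $P$ with $\|P\xi\|_{n,\Lambda}\le C_n\|\xi\|_{n+k,\Lambda}$ for all $n\in\Z$ and all $\Lambda$. Then $\Sc^k\Sc^l\subset\Sc^{k+l}$ and $\rho\in\Sc^{-2}$. Moreover
\begin{equation}
\label{eq:semiclassical}
\op^k\subset\Lambda^k\Sc^k\qquad(k\geq0).
\end{equation}
Indeed, for $n\geq 0$ the required bound holds because $\|\xi\|_{n,\Lambda}$ is uniformly equivalent to $\|\xi\|+\Lambda^{-n}\|\xi\|_n$, and the other $n$ follow by duality and interpolation. Consequently, for $P\in\OP^k$ with $k\geq0$,
\begin{equation}
\label{eq:commutator}
[\rho^j,P]=-\Lambda^{-2}\sum_{l=1}^j\rho^l[D^2,P]\rho^{j+1-l}\in\Lambda^{k-1}\Sc^{k-1-2j}.
\end{equation}

Our objects are those of \cite{C96}, with the orientation and spin$^c$ conditions taken essentially in the form of \cite{LRV}.

\begin{definition}
\label{def:manifold}
Let $p\geq2$ be even. A spectral triple $(\B,H_B,D_B)$ is a \emph{noncommutative spin manifold} of dimension $p$ if the following hold.
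\begin{enumerate}
\item \emph{Dimension.} The operator $|D_B|$ has $O(\Lambda^p)$ eigenvalues below $\Lambda$.
\item \emph{Regularity.} The algebra $\Cl_B$ generated by $\B$ and $[D_B,\B]$ lies in $\OP^0$.
\item \emph{Reality and order one.} We are given an antiunitary $J$ with $J^2=\pm1$, $JD_B=D_BJ$ and $J\Gamma_B=\pm\Gamma_BJ$, such that $\B^\circ=J\B J^{-1}$ commutes with $\Cl_B$. We put $\Cl_B^\circ=J\Cl_BJ^{-1}$.
\item \emph{Orientability.} There is a Hochschild cycle $\sum b_0\otimes\dots\otimes b_p\in\B^{\otimes(p+1)}$ with $\sum b_0[D_B,b_1]\cdots[D_B,b_p]=\Gamma_B$.
\item \emph{Finiteness and absolute continuity.} The algebra $\B$ is closed under holomorphic functional calculus. The left module $H_B^\infty$ has a $\B$-valued Hermitian form $(\cdot|\cdot)$, which is $\B$-linear in the first variable, and a finite frame $(\xi_i)$, so that $\xi=\sum_i(\xi|\xi_i)\xi_i$. Moreover
$$
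\langle\eta,\xi\rangle=\tau((\xi|\eta)),\qquad \tau(b)=\lim_{z\downarrow p}\,(z-p)\Tr\big(b(1+D_B^2)^{-z/2}\big).
$$
\item \emph{Spin$^c$ condition.} Every $\B$-linear operator on $H_B^\infty$ lies in $\Cl_B^\circ$, and there are finitely many $\zeta_l\in H_B^\infty$ with $\sum_l(\zeta_l|\zeta_l)=1$.
\end{enumerate}
\end{definition}

Up to a constant, $\tau$ is the Dixmier trace integral. The standard examples are closed spin manifolds, noncommutative tori, and the isospectral deformations of \cite{CL,CDV}.

We collect some direct consequences. Comparing $\langle\eta,b\xi\rangle$ with $\langle b^*\eta,\xi\rangle$ shows that $\tau$ is a trace. It is faithful on $B$, because $\xi\mapsto((\xi|\xi_i))_i$ embeds $H_B$ in a multiple of its GNS representation. By the closed graph theorem $\xi\mapsto(\xi|\eta)$ is therefore continuous from $H_B^\infty$ to $B$. The operators $\theta_{\xi,\eta}:\zeta\mapsto(\zeta|\eta)\xi$ belong to $\Cl_B^\circ$, and for $b\in\B$ and $c\in\Cl_B^\circ$ we have
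\begin{equation}
\label{eq:theta}
\theta_{\xi,\eta}^*=\theta_{\eta,\xi},\quad c\,\theta_{\xi,\eta}=\theta_{c\xi,\eta},\quad \theta_{b\xi,\eta}=\theta_{\xi,b^*\eta},\quad (c\xi|\eta)=(\xi|c^*\eta),\quad \sum_i\theta_{\xi_i,\xi_i}=1 .
\end{equation}
If an operator $F$ on $H_B^\infty$ commutes with $\Cl_B^\circ$, then $F\xi=\sum_lF\theta_{\xi,\zeta_l}\zeta_l=\sum_l(F\zeta_l|\zeta_l)\xi$. So $\B$ and $\Cl_B^\circ$ are each other's commutants on $H_B^\infty$.

Conjugation by $J$ gives the same statements for $\B^\circ$ and $\Cl_B$. In particular $\B^\circ$ has an orientation cycle. We write $(\cdot|\cdot)_\circ$ for the $\B^\circ$-valued form and $\eta_k=J\xi_k$ for its frame.

The next lemma substitutes for averaging over a finite Clifford group. It is an instance of the index theory of bimodules in \cite{KW}.

\begin{lemma}
\label{lem:average}
There are finitely many $v_\alpha\in\Cl_B^\circ$ with $\sum v_\alpha v_\alpha^*=1$ and the following property. If an operator $F$ on a $\Cl_B^\circ$-module commutes with $\B^\circ$, then $\sum v_\alpha Fv_\alpha^*$ commutes with $\Cl_B^\circ$.
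\end{lemma}
\begin{proof}
Put $M(\xi,\xi')=\sum_k\theta_{\xi,\eta_k}F\theta_{\eta_k,\xi'}$. Expanding $b^*\eta_k$ in the frame $(\eta_l)$ and using \eqref{eq:theta} gives
$$
\theta_{b\xi,\eta_k}=\theta_{\xi,b^*\eta_k}=\sum_l\theta_{\xi,\eta_l}(b\eta_l|\eta_k)_\circ\qquad(b\in\B).
$$
The coefficients pass through $F$, and $\sum_k(b\eta_l|\eta_k)_\circ\theta_{\eta_k,\xi'}=\theta_{b\eta_l,\xi'}=\theta_{\eta_l,b^*\xi'}$. Hence $M(b\xi,\xi')=M(\xi,b^*\xi')$. For $c\in\Cl_B^\circ$ we obtain
$$
c\sum_iM(\xi_i,\xi_i)=\sum_{i,j}M\big((c\xi_i|\xi_j)\xi_j,\xi_i\big)=\sum_jM(\xi_j,c^*\xi_j)=\sum_jM(\xi_j,\xi_j)\,c .
$$
So the elements $w_{ik}=\theta_{\xi_i,\eta_k}$ have the stated property, except for the normalization.

Taking $F=1$ shows that $w=\sum w_{ik}w_{ik}^*$ is central in $\Cl_B^\circ$, that is, $w\in\B\cap\Cl_B^\circ$. It is bounded below because $1=\sum w_{ik}(\eta_k|\xi_i)_\circ$. Thus $w^{-1/2}$ lies in $\B\cap\Cl_B^\circ$ too, and we take $v_{ik}=w^{-1/2}w_{ik}$.
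\end{proof}

From now on $\B$ is a noncommutative spin manifold of dimension $p$. Unless more is said, $(\A,H,D)$ is any finitely summable spectral triple with $\A H^\infty\subset H^\infty$. When $H=\E\otimes_BH_B$ for a Hilbert module $\E$, we identify $T\in\E$ with the operator $\xi\mapsto T\otimes\xi$ from $H_B$ to $H$. The module inner product is then $T^*T'$.

\begin{definition}
\label{def:factorization}
A \emph{factorization} of $D$ over $\B$ consists of
\begin{enumerate}
\item an even unbounded $KK$-cycle $(\E,S)$ from $\A$ to $B$, and an even $\A$-linear unitary identification $H=\E\otimes_BH_B$;
\item a graded $\A$-$\B$-bimodule $\E^\infty\subset\E$ with inner products in $\B$, which is an invariant core for $S$ and such that $\E^\infty H_B^\infty$ spans $H^\infty$;
\item an even Hermitian connection with values in the odd part of $\Cl_B$, that is, a linear map $\nabla:\E^\infty\to\E^\infty\Cl_B^{\mathrm{odd}}$ which respects the grading of $\E^\infty$ and satisfies
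$$
\nabla(Tb)=(\nabla T)b+T[D_B,b],\qquad T^*\nabla T'-(\nabla T)^*T'=[D_B,T^*T'].
$$
\end{enumerate}
With $(1\otimes_\nabla D_B)T\xi=TD_B\xi+(\nabla T)\xi$, we require that on $H^\infty$
$$
D=S\otimes\Gamma_B+1\otimes_\nabla D_B+\kappa ,
$$
where $\kappa\in\op^0$ is an endomorphism-valued even form, meaning that $\kappa\E^\infty\subset\E^\infty\Cl_B^{\mathrm{even}}$.

Two factorizations are \emph{equivalent} if they have the same $\E^\infty$ and $\nabla$, viewed as operators from $H_B$ to $H$, and their operators $S$ differ by a bounded one. A factorization is \emph{regular} if $1\otimes\Cl_B^\circ\subset\OP^0$.
\end{definition}

\begin{remark}
Connections with values in the one-forms of $\B$ are included, and so is the case $\kappa=0$. The unitary that changes the sign of $\E^{\mathrm{odd}}\otimes H_B^{\mathrm{odd}}$ turns our product into the usual graded tensor sum of $S$ and $D_B$.
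\end{remark}

\begin{definition}
\label{def:horizontal}
A \emph{horizontal action} of $\B$ on $(\A,H,D)$ is a unital $*$-representation $\pi:\Cl_B^\circ\to\OP^0$ commuting with $\A$ such that, with $\gamma=\pi(\Gamma_B)$,
\begin{align}
[D,\pi(b)]&=\pi([D_B,b]), \label{eq:horizontal}\\
[[D^2,\pi(b)],\gamma]&\in\op^0 \label{eq:curvature}
\end{align}
for all $b\in\B^\circ$. We require $\pi(\B^\circ)$ to be even, so that $\pi$ is graded.
\end{definition}

The involution $\gamma$ splits $D$ into a commuting and an anticommuting part:
\begin{equation}
\label{eq:split}
D=\gamma V_0+D_h,\qquad V_0=\tfrac12\{D,\gamma\},\qquad D_h=\tfrac12(D-\gamma D\gamma).
\end{equation}
The operator $V_0\in\OP^1$ is symmetric and commutes with $\gamma$, and by \eqref{eq:horizontal} also with $\pi(\B^\circ)$. For odd $c\in\Cl_B^\circ$ we have $2[V_0,\pi(c)]=[\gamma,\{D,\pi(c)\}]$. So \eqref{eq:curvature} is equivalent to
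\begin{equation}
\label{eq:curvature2}
[V_0,\pi(\Cl_B^\circ)]\subset\op^0 .
\end{equation}

\begin{lemma}
\label{lem:automatic}
Suppose that $\Cl_B$ is generated by $\B$ and by elements $u^*[D_B,u]$, where $u\in\B$ is a unitary that commutes with $[D_B,u]$. Then \eqref{eq:curvature} follows from the other conditions in Definition \ref{def:horizontal}.
\end{lemma}
\begin{proof}
The hypothesis passes to $\B^\circ$. Take such a unitary $u\in\B^\circ$, omit $\pi$, and put $c=u^*[D,u]$. By \eqref{eq:curvature2} it suffices to show that $Q=[\{D,c\},\gamma]$ has order zero.

We have $u^{-\Lambda}Du^\Lambda=D+\Lambda c$ for integers $\Lambda\geq1$, and $\gamma$ commutes with $u$ and $c^2$. With $P=[D^2,\gamma]\in\op^1$ this gives
$$
\Lambda Q=u^{-\Lambda}Pu^\Lambda-P .
$$
By the Leibniz rule $\|\delta^j(u^{\pm\Lambda})\|=O(\Lambda^j)$, whence $u^{\pm\Lambda}\in\Sc^0$. So by \eqref{eq:semiclassical} the fixed operator $Q$ satisfies the estimates of $\Sc^1$ for all integers $\Lambda$. Let $\Pi_j$ be the spectral projection of $1+|D|$ for $[2^j,2^{j+1})$. Choosing $\Lambda=2^{\min(j,k)}$ gives $\|\Pi_kQ\Pi_j\|\le C_n2^{-n|j-k|}$ for every $n$. Schur's test now shows that $Q\in\op^0$.
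\end{proof}

\begin{remark}
For a manifold the hypothesis holds with $u=e^{ih}$, $h$ real, and for a noncommutative torus with the generating unitaries. For a Connes--Landi deformation, choose finitely many functions of pure weight whose differentials span the complex cotangent bundle, and let $h$ run over their real and imaginary parts. These work because the product is undeformed on weights that lie on one line.
\end{remark}

\section{The submersion module}
\label{sec:module}

In this section and the next we fix a horizontal action $\pi$. The module is its space of intertwiners,
$$
\E^\infty=\{T:H_B^\infty\to H^\infty\text{ linear}\mid Tc=\pi(c)T\text{ for all }c\in\Cl_B^\circ\}.
$$
No continuity is imposed. It is an $\A$-$\B$-bimodule by composition, graded by $T\mapsto\Gamma T\Gamma_B=\Gamma\gamma T$. For $\psi\in H^\infty$ and $\eta\in H_B^\infty$ it contains $T_{\psi,\eta}:\xi\mapsto\pi(\theta_{\xi,\eta})\psi$, and
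\begin{equation}
\label{eq:span}
\psi=\sum_iT_{\psi,\xi_i}\xi_i,\qquad T=\sum_lT_{T\zeta_l,\zeta_l}\qquad(T\in\E^\infty).
\end{equation}

\begin{lemma}
\label{lem:linear}
Every $\B^\circ$-linear map $F:H_B^\infty\to H^\infty$ is a finite sum $\sum T_\alpha c_\alpha$ with $T_\alpha\in\E^\infty$ and $c_\alpha\in\Cl_B$. If $\gamma F\Gamma_B=F$ or $-F$, the $c_\alpha$ can be taken even or odd respectively. In particular, for $T\in\E^\infty$,
\begin{equation}
\label{eq:intertwine}
DT-TD_B=\sum T_\alpha c_\alpha .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:span},
$$
F\xi=\sum_k\pi((\xi|\eta_k)_\circ)F\eta_k=\sum_{i,k}T_{F\eta_k,\xi_i}\big((\xi|\eta_k)_\circ\xi_i\big).
$$
The maps $\xi\mapsto(\xi|\eta_k)_\circ\xi_i$ are $\B^\circ$-linear, so they lie in $\Cl_B$. The claim on parity follows from $\gamma T_\alpha=T_\alpha\Gamma_B$. Finally $DT-TD_B$ is $\B^\circ$-linear by \eqref{eq:horizontal}.
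\end{proof}

The next statement expresses that integration along the fibres preserves smoothness.

\begin{proposition}
\label{prop:module}
Every $T\in\E^\infty$ has order zero, and $T^*T'\in\B$ for $T,T'\in\E^\infty$. The operator norm closure $\E$ of $\E^\infty$ is a countably generated Hilbert $B$-module with $\E\otimes_BH_B=H$. For each $\eta$ the map $\psi\mapsto T_{\psi,\eta}$ is continuous from $H^\infty$ to $\E$.
\end{proposition}
\begin{proof}
As $\B^\circ$ is closed under holomorphic functional calculus, $\pi$ is contractive on it. The formula $T\xi=\sum_k\pi((\xi|\eta_k)_\circ)T\eta_k$ then gives $\|T\xi\|\le C_T\|\xi\|_m$, with $m$ independent of $T$. So $T^*$ maps $H$ to $H_B^{-m}$. Dualizing \eqref{eq:intertwine}, we find for $\psi\in H^\infty$ that
\begin{equation}
\label{eq:dual}
D_BT^*\psi=T^*D\psi-\sum c_\alpha^*T_\alpha^*\psi .
\end{equation}
If $T^*H^\infty\subset H_B^n$ for all $T\in\E^\infty$, the right-hand side lies in $H_B^n$, and so $T^*H^\infty\subset H_B^{n+1}$ for all $T$. By induction $T^*H^\infty\subset H_B^\infty$.

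Now $T^*T'$ is an operator on $H_B^\infty$ that commutes with $\Cl_B^\circ$, so it belongs to $\B$. In particular every $T$ is bounded. Induction with \eqref{eq:intertwine} and \eqref{eq:dual} shows that $T$ and $T^*$ are bounded between the Sobolev spaces of any index $n\geq0$. Hence $T\in\op^0$.

The map $T\otimes\xi\mapsto T\xi$ is isometric, and has dense range by \eqref{eq:span}. The map $\psi\mapsto T_{\psi,\eta}$ has closed graph and is therefore continuous. Since $H^\infty$ is separable, so is $\E$, again by \eqref{eq:span}.
\end{proof}

The operator $V_0$ need not commute with the Clifford action, so we average it using Lemma \ref{lem:average}:
$$
V=\sum\pi(v_\alpha)V_0\pi(v_\alpha)^*\in\OP^1 .
$$
Then $V$ is symmetric and commutes with $\pi(\Cl_B^\circ)$. By \eqref{eq:curvature2},
\begin{equation}
\label{eq:difference}
V-V_0=\sum\pi(v_\alpha)[V_0,\pi(v_\alpha)^*]\in\op^0 .
\end{equation}
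For $T\in\E^\infty$ we define
$$
ST=VT,\qquad \nabla T=D_hT-TD_B,\qquad\text{and}\qquad \kappa=\gamma(V_0-V).
$$

\begin{proposition}
\label{prop:data}
The closure of $S$ is an odd, self-adjoint and regular operator on $\E$ that has bounded commutators with $\A$. The data $(\E,S,\nabla,\kappa)$ satisfy all requirements of Definition \ref{def:factorization}, except possibly that $S$ has compact resolvent.
\end{proposition}
\begin{proof}
The group of Lemma \ref{lem:flow} commutes with $\pi(\Cl_B^\circ)$, as one sees by differentiating $e^{-itV}\pi(c)e^{itV}\psi$. So it acts isometrically on $\E^\infty$. By \eqref{eq:span} and Proposition \ref{prop:module} the orbits $t\mapsto e^{itV}T$ are smooth in $\E$. The integral $\int_0^\infty e^{-t}e^{\pm itV}T\,dt$ converges in the graph norm of the symmetric operator $S$, and the closure of $1\mp iS$ sends it to $T$. Thus $S\pm i$ have dense range, and the closure of $S$ is self-adjoint and regular.

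The operator $\Gamma\gamma$ commutes with $\pi(\Cl_B^\circ)$ and anticommutes with $V_0$, so $S$ is odd. For $a\in\A$ the operator
$$
[V,a]=\tfrac12\sum\pi(v_\alpha)\{[D,a],\gamma\}\pi(v_\alpha)^*
$$
is bounded on $H$. It preserves $\E^\infty$, as does its adjoint, so it is adjointable on $\E$.

The maps $\nabla T$ and $\kappa T$ are $\B^\circ$-linear. By Lemma \ref{lem:linear} they lie in $\E^\infty\Cl_B^{\mathrm{odd}}$ and $\E^\infty\Cl_B^{\mathrm{even}}$ respectively. The Leibniz rule is immediate. The connection is Hermitian because $D_h$ is symmetric, and even because $D_h$ commutes with $\Gamma\gamma$. Finally $1\otimes_\nabla D_B=D_h$ and $S\otimes\Gamma_B=\gamma V$ on $H^\infty$, so the product formula is \eqref{eq:split}.
\end{proof}

\section{Analysis of the vertical operator}
\label{sec:analysis}

We will construct compact operators $K_\Lambda$ on $\E$ that approximate the identity, with an error controlled by $S$ alone. By Proposition \ref{prop:module} there is an $m$ such that $\|T_{\psi,\xi_i}\|\le C\|\psi\|_m$ for all $i$. Using finite summability, fix an integer $N\geq p+2$ for which $(1+D^2)^{m+1-N}$ is of trace class. For $T\in\E^\infty$ and $\Lambda\geq1$ put
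$$
h_T(\Lambda)=\Lambda^{-p}\Tr\big(T^*\rho^NT\big),\qquad \|T\|_\tau^2=\tau(T^*T),
$$
where the operator trace is taken on $H_B$. Let $L^2(\E)$ be the completion of $\E$ for $\|\cdot\|_\tau$. As $\tau$ is faithful, the adjointable operators on $\E$ are represented isometrically on this Hilbert space.

To see what to expect, take a Cartesian product with a flat torus and an eigenvector $T$ of $S$ with eigenvalue $\lambda$. Then $h_T(\Lambda)$ is approximately proportional to $(1+\lambda^2/\Lambda^2)^{p/2-N}\|T\|_\tau^2$. It increases with $\Lambda$ at a rate that depends on $\lambda$, but not on how fast $T$ oscillates along the base. This persists in general.

\begin{proposition}[Monotonicity formula]
\label{prop:monotone}
There is a constant $C$, independent of $T\in\E^\infty$ and $\Lambda\geq1$, such that
$$
\Big|\,h_T'(\Lambda)-2N\Lambda^{-p-3}\Tr\big((ST)^*\rho^{N+1}ST\big)\Big|\le C\Lambda^{-2}h_T(\Lambda).
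$$
\end{proposition}
\begin{proof}
We omit $\pi$, and write $db=[D,b]$ for $b\in\B^\circ$. For trace class operators $P$ on $H$ let $\omega(P)=\Tr(T^*PT)$. Since $TT^*$ commutes with $\Cl_B^\circ$,
\begin{equation}
\label{eq:hypertrace}
\omega(cP)=\omega(Pc)\qquad(c\in\Cl_B^\circ).
\end{equation}
Call $P$ \emph{negligible} if $P\in\Lambda^{-1}\Sc^{-2N}$. In that case $\|\rho^{-N/2}P\rho^{-N/2}\|\le C\Lambda^{-1}$, so that
$$
|\omega(P)|\le C\Lambda^{-1}\omega(\rho^N)
$$
with $C$ independent of $T$. We write $\approx$ for equality up to an error of this size. None of the operators appearing inside $\omega$ below depends on $T$.

\smallskip
\emph{Step 1: an exact identity.} For $1\le j\le p$ consider the Hochschild cochain on $\B^\circ$ given by
$$
\chi_j(b_0,\dots,b_{p-1})=\omega\big(\gamma\,b_0\,db_1\cdots db_{j-1}\,\rho^N\,db_j\cdots db_{p-1}\,D\big).
$$
In its coboundary at $(b_0,\dots,b_p)$ the first $j$ terms telescope, by the Leibniz rule, to
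$$
(-1)^{j-1}\omega\big(\gamma\,b_0\,db_1\cdots db_{j-1}\,b_j\rho^N\,db_{j+1}\cdots db_p\,D\big).
$$
The next $p-j$ terms telescope to
$$
\omega\Big(\gamma\,b_0\,db_1\cdots db_{j-1}\,\rho^N\big((-1)^jb_j\,db_{j+1}\cdots db_p-db_j\cdots db_{p-1}\,b_p\big)D\Big),
$$
where we used that $p$ is even. By \eqref{eq:hypertrace} the last term equals
$$
\omega\big(\gamma\,b_0\,db_1\cdots db_{j-1}\,\rho^N\,db_j\cdots db_{p-1}\,Db_p\big).
$$
A coboundary vanishes on the orientation cycle $\sum b_0\otimes\dots\otimes b_p$ of $\B^\circ$. Therefore
\begin{multline}
\label{eq:exact}
\sum\omega\big(\gamma\,b_0\,db_1\cdots db_{j-1}\,\rho^N\,db_j\cdots db_p\big)\\
=(-1)^{j-1}\sum\omega\big(\gamma\,b_0\,db_1\cdots db_{j-1}\,[\rho^N,b_j]\,db_{j+1}\cdots db_p\,D\big).
\end{multline}

\smallskip
\emph{Step 2: the leading terms.} On the left of \eqref{eq:exact}, moving $\rho^N$ to the far right makes a negligible difference by \eqref{eq:commutator}. By \eqref{eq:horizontal} we have $\sum b_0\,db_1\cdots db_p=\gamma$, so the left-hand side is $\approx\omega(\rho^N)$.

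On the right, we apply \eqref{eq:commutator} first to $b_j$ and then to $[D^2,b_j]\in\OP^1$, and get
$$
[\rho^N,b_j]+N\Lambda^{-2}[D^2,b_j]\rho^{N+1}\in\Lambda^{-2}\Sc^{-2N-2}.
$$
This remainder is still negligible after multiplication by $D\in\Lambda\Sc^1$. Moving $\rho^{N+1}$ past $db_{j+1}\cdots db_p\,D\in\OP^1$ costs a term in $\Lambda^{-2}\cdot\Lambda\Sc^1\cdot\Sc^{-2N-2}$, which is negligible too. Summing \eqref{eq:exact} over $j$ thus gives
$$
p\,\omega(\rho^N)\approx-N\Lambda^{-2}\omega(\gamma WD\rho^{N+1}),\qquad
W=\sum_{j=1}^p(-1)^{j-1}\sum b_0\,db_1\cdots[D^2,b_j]\cdots db_p .
$$
Since $\{D,db\}=[D^2,b]$, the graded Leibniz rule shows that $D\gamma-\gamma D=W+\sum db_0\,db_1\cdots db_p$. So $\gamma W+2D_h\in\op^0$, and we arrive at
\begin{equation}
\label{eq:virial}
p\,\omega(\rho^N)\approx2N\Lambda^{-2}\omega(D_hD\rho^{N+1}).
\end{equation}

\smallskip
\emph{Step 3: the defect is a square.} We have $\Lambda\partial_\Lambda\rho^N=2N\Lambda^{-2}D^2\rho^{N+1}$ in trace norm. Subtracting \eqref{eq:virial} and using \eqref{eq:split},
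$$
\Lambda^{p+1}h_T'(\Lambda)=(\Lambda\partial_\Lambda-p)\,\omega(\rho^N)\approx2N\Lambda^{-2}\omega(\gamma V_0D\rho^{N+1}).
$$
By \eqref{eq:hypertrace} we may average the argument of $\omega$ with its conjugate by $\gamma$. Now $\gamma$ commutes with $V_0$, and $\gamma\rho^{N+1}\gamma-\rho^{N+1}\in\Lambda^{-1}\Sc^{-2N-3}$. Up to a negligible term, the averaging therefore replaces $D$ by $\frac12(D+\gamma D\gamma)=\gamma V_0$. Hence
$$
\Lambda^{p+1}h_T'(\Lambda)\approx2N\Lambda^{-2}\omega(V_0^2\rho^{N+1})\approx2N\Lambda^{-2}\omega(V\rho^{N+1}V),
$$
where the last step uses \eqref{eq:commutator} for $V_0$ and then \eqref{eq:difference}. As $VT=ST$, dividing by $\Lambda^{p+1}$ finishes the proof.
\end{proof}

We next identify the limit of $h_T$. Here no uniformity in $T$ is needed.

\begin{lemma}
\label{lem:limit}
There is a constant $c_0>0$ such that $\lim_{\Lambda\to\infty}h_T(\Lambda)=c_0\|T\|_\tau^2$ for all $T\in\E^\infty$.
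\end{lemma}
\begin{proof}
By Proposition \ref{prop:monotone} the function $e^{-C/\Lambda}h_T(\Lambda)$ is nondecreasing, so $h_T$ has a limit $\ell\in[0,\infty]$. Let $\rho_B=(1+D_B^2/\Lambda^2)^{-1}$ and $b=T^*T$. From \eqref{eq:intertwine} and Proposition \ref{prop:module} we get $D^2T-TD_B^2\in\op^1$. The computation in \eqref{eq:commutator} then shows that $T^*\rho^NT-b\rho_B^N\in\Lambda^{-1}\Sc^{-2N}$ on $H_B$. The trace of this operator is $O(\Lambda^{-1}\Tr\rho_B^N)=O(\Lambda^{p-1})$. Thus $\Lambda^{-p}\Tr(b\rho_B^N)\to\ell$, and in particular $\ell<\infty$. It follows that
$$
\ell=\lim_{z\downarrow p}\,(z-p)\int_1^\infty\Lambda^{-z-1}\Tr(b\rho_B^N)\,d\Lambda .
$$
Put $c(z)=\int_0^\infty t^{-z-1}(1+t^{-2})^{-N}dt$. Uniformly for $p\le z\le p+1$ and $\lambda\in\R$,
$$
\int_1^\infty\Lambda^{-z-1}(1+\lambda^2/\Lambda^2)^{-N}d\Lambda=c(z)(1+\lambda^2)^{-z/2}+O\big((1+\lambda^2)^{-p/2-1}\big).
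$$
The error is summable over the spectrum of $D_B$, and we conclude that $\ell=c(p)\tau(b)$.
\end{proof}

\begin{corollary}
\label{cor:uniform}
There is a constant $C'$ such that for all $T\in\E^\infty$ and $\Lambda\geq1$,
$$
\big|\,\|T\|_\tau^2-c_0^{-1}h_T(\Lambda)\big|\le C'\big(\Lambda^{-1}\|T\|_\tau^2+\Lambda^{-2}\|ST\|_\tau^2\big).
$$
\end{corollary}
\begin{proof}
Monotonicity and Lemma \ref{lem:limit} give $h_T(\Lambda)\le e^Cc_0\|T\|_\tau^2$, and likewise for $ST$. Since $\rho\le1$, Proposition \ref{prop:monotone} gives $|h_T'|\le C\Lambda^{-2}h_T+2N\Lambda^{-3}h_{ST}$. Integrate from $\Lambda$ to $\infty$.
\end{proof}

\begin{proposition}
\label{prop:compact}
The operator $S$ has compact resolvent on $\E$. Hence $(\E,S)$ is an unbounded $KK$-cycle from $\A$ to $B$.
\end{proposition}
\begin{proof}
For $\psi\in H^\infty$ let $k_\psi=\sum_iT_{\psi,\xi_i}T_{\psi,\xi_i}^*$. This is a finite rank operator on $\E$, of norm at most $C\|\psi\|_m^2$. For $T\in\E^\infty$ we have $T^*T_{\psi,\eta}\xi=\theta_{\xi,\eta}T^*\psi$, which says that $T^*T_{\psi,\eta}=(T^*\psi|\eta)$. Therefore
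$$
\tau(T^*k_\psi T)=\sum_i\tau\big((T^*\psi|\xi_i)(\xi_i|T^*\psi)\big)=\|T^*\psi\|^2 .
$$
Let $(\psi_n)$ be an orthonormal basis of eigenvectors of $D$, with eigenvalues $\lambda_n$. By the choice of $N$ the series
$$
K_\Lambda=c_0^{-1}\Lambda^{-p}\sum_n(1+\lambda_n^2/\Lambda^2)^{-N}k_{\psi_n}
$$
converges in norm. So $K_\Lambda$ is a positive compact operator on $\E$, and $\tau(T^*K_\Lambda T)=c_0^{-1}h_T(\Lambda)$.

Corollary \ref{cor:uniform} now gives
$$
|\tau(T^*(1-K_\Lambda)T)|\le C'\Lambda^{-1}\|(S+i)T\|_\tau^2\qquad(T\in\E^\infty).
$$
As $(S+i)\E^\infty$ is dense, the self-adjoint operator $(S-i)^{-1}(1-K_\Lambda)(S+i)^{-1}$ has norm at most $C'/\Lambda$ on $L^2(\E)$, and hence on $\E$. So $(1+S^2)^{-1}$ is a norm limit of compact operators.
\end{proof}

The same estimate bounds the dimension of the fibres. Let $\Tr_\tau$ be the semifinite trace with $\Tr_\tau(TT^*)=\tau(T^*T)$ on the von Neumann algebra that the compact operators of $\E$ generate on $L^2(\E)$.

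\begin{corollary}
\label{cor:dimension}
Suppose that $H\neq0$ and that $|D|$ has $O(\Lambda^q)$ eigenvalues below $\Lambda$. Then $q\geq p$ and $\Tr_\tau\big(1_{[-\Lambda,\Lambda]}(S)\big)=O(\Lambda^{q-p})$.
\end{corollary}
\begin{proof}
We may take $2N>q$. By \eqref{eq:span}, $\Tr_\tau k_\psi=\sum_i\tau((T_{\psi,\xi_i}^*\psi|\xi_i))=\|\psi\|^2$. Hence $\Tr_\tau K_\Lambda=c_0^{-1}\Lambda^{-p}\Tr\rho^N=O(\Lambda^{q-p})$. Let $E$ be the spectral projection of $S$ on $L^2(\E)$ for $[-\epsilon\Lambda,\epsilon\Lambda]$. For small fixed $\epsilon$ and large $\Lambda$, Corollary \ref{cor:uniform} gives $E\le2EK_\Lambda E$, which proves the bound. If $q<p$ it would force all these projections to vanish.
\end{proof}

To identify the product we use van den Dungen's strengthening \cite{vdD} of Kucerovsky's criterion \cite{Kuc}. In our sign convention and for a unital spectral triple, it states that $D$ represents the Kasparov product of $(\E,S)$ and $D_B$ under the following two conditions.
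\begin{enumerate}
\item For $T$ in a dense graded subspace of $\E$, the operators $T$ and $T^*$ map the domains of $D_B$ and $D$ into one another, and $DT-TD_B$ is bounded.
\item The domain of $D$ lies in that of $S\otimes\Gamma_B$, and there is a constant $C$ such that
$$
2\operatorname{Re}\langle(S\otimes\Gamma_B)\psi,D\psi\rangle\geq-C\langle\psi,(1+D^2)^{1/2}\psi\rangle\qquad(\psi\in\dom D).
$$
\end{enumerate}

\begin{proposition}
\label{prop:product}
We have $[D]=[(\E,S)]\otimes_B[D_B]$ in $KK(A,\mathbb{C})$.
\end{proposition}
\begin{proof}
The first condition holds on $\E^\infty$ by \eqref{eq:intertwine} and Proposition \ref{prop:module}. The domain inclusion holds because $S\otimes\Gamma_B$ extends $\gamma V\in\op^1$. From \eqref{eq:split} we find
$$
\{\gamma V_0,D_h\}=\tfrac12(D^2-\gamma D^2\gamma)=\tfrac12[D^2,\gamma]\gamma\in\op^1 .
$$
Together with \eqref{eq:difference} this shows that $\{D,\gamma V\}-2V_0^2\in\op^1$. By interpolation, the quadratic form of an operator of order one is bounded by that of $C(1+D^2)^{1/2}$. This proves the inequality on $H^\infty$, and it extends to $\dom D$ by continuity.
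\end{proof}

\section{Recovering the map from the product}
\label{sec:recovering}

We now go in the opposite direction, and read off the horizontal action from a factorization.

\begin{theorem}
\label{thm:criterion}
Let $\B$ be a noncommutative spin manifold, and let $(\A,H,D)$ be a finitely summable spectral triple with $\A H^\infty\subset H^\infty$. The formula $\pi(c)=1\otimes c$ defines a bijection from the equivalence classes of regular factorizations of $D$ over $\B$ onto the horizontal actions of $\B$. Every regular factorization satisfies $[D]=[(\E,S)]\otimes_B[D_B]$.
\end{theorem}
\begin{proof}
Take a regular factorization. Since $\Cl_B^\circ$ commutes with $B$, the formula defines a graded $*$-representation in $\OP^0$ that commutes with $\A$. By the order one condition all operators in $\E^\infty\Cl_B$ are $\B^\circ$-linear. So for $b\in\B^\circ$ the operator $\pi(b)$ commutes with $S\otimes\Gamma_B$ and with $\kappa$, while its commutator with $1\otimes_\nabla D_B$ is $1\otimes[D_B,b]$. This is \eqref{eq:horizontal}.

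Likewise $\gamma=1\otimes\Gamma_B$ commutes with $S\otimes\Gamma_B$ and $\kappa$, and anticommutes with $1\otimes_\nabla D_B$. Comparing with \eqref{eq:split},
\begin{equation}
\label{eq:recover}
D_h=1\otimes_\nabla D_B,\qquad V_0=S\otimes1+\gamma\kappa .
\end{equation}
Hence $[V_0,\pi(c)]=[\gamma\kappa,\pi(c)]\in\op^0$, which is \eqref{eq:curvature2}. So $\pi$ is a horizontal action.

Next we show that $\pi$ determines the factorization. Every element of $\E^\infty$ is an intertwiner. Conversely, $T_{T\zeta,\eta}=T\,(\zeta|\eta)$ lies in $\E^\infty$ whenever $T$ does. The vectors $T\zeta$ span $H^\infty$, so by \eqref{eq:span} every intertwiner lies in $\E^\infty$. Thus $\E^\infty$ is the module of section \ref{sec:module}. By \eqref{eq:recover} and \eqref{eq:difference}, $\nabla$ is the connection defined there, and $S$ differs from the operator defined there by a bounded one.

Finally, Propositions \ref{prop:data} and \ref{prop:compact} show that every horizontal action occurs. The last claim is Proposition \ref{prop:product}, as bounded perturbations do not change a $KK$-class.
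\end{proof}

When the total space is a noncommutative spin manifold as well, regularity is automatic and the action becomes a map.

\begin{theorem}
\label{thm:main}
Let $\A$ and $\B$ be noncommutative spin manifolds. For every factorization of $D_A$ over $\B$ there is a unique Riemannian submersion $\varphi:\B\to\A$ such that
\begin{equation}
\label{eq:phi}
1\otimes J_BbJ_B^{-1}=J_A\varphi(b)J_A^{-1}\qquad(b\in\B).
\end{equation}
Every Riemannian submersion arises from a factorization, which is unique up to equivalence. Its class $\varphi_!=[(\E,S)]$ satisfies $[D_A]=\varphi_!\otimes_B[D_B]$.
\end{theorem}
\begin{proof}
In any factorization the operators $\pi(c)=1\otimes c$ preserve $H_A^\infty$ and commute with $\A$. By the spin$^c$ condition for $\A$ they lie in $\Cl_A^\circ\subset\OP^0$. So the factorization is regular and Theorem \ref{thm:criterion} applies.

For $a\in\A$ and $b\in\B^\circ$, the Jacobi identity and \eqref{eq:horizontal} give
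$$
[[D_A,a],\pi(b)]=[[D_A,\pi(b)],a]=0 .
$$
Thus $\pi(b)$ commutes with $\Cl_A$, and therefore lies in $\A^\circ$. It follows that
$$
\varphi(c)=J_A^{-1}\pi(J_BcJ_B^{-1})J_A
$$
is a unital $*$-homomorphism $\Cl_B\to\Cl_A$ that maps $\B$ to $\A$. Conditions \eqref{eq:horizontal} and \eqref{eq:curvature} say precisely that it is a Riemannian submersion. Conversely, the same formula turns a Riemannian submersion into a horizontal action. Since $\varphi$ is determined by its restriction to $\B$, the result follows from Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
By \eqref{eq:phi}, the tensor product of modules corresponds to the composition of homomorphisms. Among the noncommutative spin manifolds covered by Lemma \ref{lem:automatic} there is no curvature condition, so the Riemannian submersions between them form a category.
\end{remark}

We end with three applications. The first is the converse to the theorem of \cite{KS1}.

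\begin{corollary}
\label{cor:manifolds}
Let $X$ and $Y$ be closed Riemannian spin manifolds of positive even dimension. The equivalence classes of factorizations of $D_X$ over $C^\infty(Y)$ correspond bijectively to the smooth Riemannian submersions $X\to Y$.
\end{corollary}
\begin{proof}
A unital $*$-homomorphism $C^\infty(Y)\to C^\infty(X)$ is the pullback by a smooth map $f$. It extends to the Clifford algebras if and only if $f^*$ is isometric on cotangent spaces. Now use Lemma \ref{lem:automatic}.
\end{proof}

In particular, no choice of bimodule gives a factorization of this kind for an embedding of positive codimension. By Corollary \ref{cor:dimension} the obstruction persists for noncommutative manifolds. This explains why a limiting procedure such as that of \cite{SV} is called for. On the other hand, Theorem \ref{thm:criterion} does produce Dirac operators on noncommutative submanifolds, namely on the fibres of a map to a classical base.

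\begin{corollary}
\label{cor:centre}
Let $(\A,H,D)$ be a finitely summable spectral triple with $\A,[D,\A]\subset\OP^0$, and let $Y$ be a closed Riemannian spin manifold of positive even dimension. Suppose that $C^\infty(Y)$ is a unital central $*$-subalgebra of $\A$, and that
$$
[[D,f],a]=0,\qquad [D,f]^2=-|df|^2
$$
for all $a\in\A$ and all real $f\in C^\infty(Y)$. Then $D$ has a factorization $(\E,S,\nabla)$ over $C^\infty(Y)$. For every $y\in Y$ the localization $(\E_y,S_y)$ is a spectral triple for the quotient of $\A$ by the ideal generated by the functions vanishing at $y$.
\end{corollary}
\begin{proof}
For real $f_j,g_j\in C^\infty(Y)$ the operator $\sum ig_j[D,f_j]$ is self-adjoint, and by polarization its square is $|\sum g_j\,df_j|^2$. So it depends only on the one-form $\sum g_j\,df_j$, and we obtain a representation $\pi$ of the Clifford algebra of $Y$. By Lemma \ref{lem:automatic} it is a horizontal action, and Theorem \ref{thm:criterion} gives the factorization. The left and right actions of $C^\infty(Y)$ on the intertwiners agree, so the ideal acts trivially on $\E_y$. Localizing an unbounded $KK$-cycle at a character yields a spectral triple.
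\end{proof}

For the last application let $L\subset\R^p$ be a lattice, with $p\geq2$ even, and let $\sigma$ be an alternating bicharacter on $L$. The flat noncommutative torus $\A(L,\sigma)$ consists of the rapidly decaying series in unitaries $u_k$, $k\in L$, where $u_ku_l$ is proportional to $u_{k+l}$ and $u_ku_l=\sigma(k,l)u_lu_k$. Its Dirac operator is $-i\sum\gamma^\mu\partial_\mu$, with $\partial_\mu u_k=ik_\mu u_k$.

\begin{corollary}
\label{cor:tori}
The equivalence classes of factorizations of the Dirac operator of $\A(L',\sigma')$ over $\A(L,\sigma)$ correspond to the homomorphisms $u_k\mapsto\lambda_ku'_{\iota(k)}$, where $|\lambda_k|=1$ and $\iota:L\to L'$ is an additive isometry with $\iota^*\sigma'=\sigma$.
\end{corollary}
\begin{proof}
Such a homomorphism extends to the Clifford algebras, so it is a Riemannian submersion by Lemma \ref{lem:automatic}. Conversely, let $\varphi$ be a Riemannian submersion. Put $U=\varphi(u_k)$ and $a_\mu=-iU^*\partial_\mu U$. The element $\sum\gamma^\mu a_\mu$ is the image of Clifford multiplication by $k$, so it commutes with $U$ and has square $|k|^2$. Hence the self-adjoint elements $a_\mu$ commute with $U$, and $\sum a_\mu^2=|k|^2$.

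Let $\mathcal Z$ be the commutant of $U$ in $\A(L',\sigma')$, and let $x\in\mathcal Z$. Differentiating $[x,U]=0$ and iterating gives
$$
U^{-n}(\partial_\mu x)U^n=\partial_\mu x-in[x,a_\mu].
$$
The left side is bounded in $n$, so $[x,a_\mu]=0$ and $\partial_\mu x\in\mathcal Z$. Derivations preserve centres, so the $a_\mu$ and all their derivatives lie in the centre of $\mathcal Z$. In particular $\partial_\mu\partial_\nu U=\partial_\nu\partial_\mu U$ implies $\partial_\mu a_\nu=\partial_\nu a_\mu$. Applying $\sum\partial_\nu^2$ to $\sum a_\mu^2=|k|^2$ now yields
\begin{equation}
\label{eq:bochner}
\sum_{\mu,\nu}(\partial_\nu a_\mu)^2+\sum_\mu a_\mu\,\partial_\mu w=0,\qquad w=\sum_\nu\partial_\nu a_\nu .
\end{equation}

Choose a character $\chi$ of the closure of the centre of $\mathcal Z$ with $|\chi(w)|=\|w\|$, and extend it to a state of the whole $C^*$-algebra. The function $t\mapsto\chi(e^{t\partial_\mu}w)$ has an extremum at $0$, so $\chi(\partial_\mu w)=0$. By \eqref{eq:bochner} all $\chi(\partial_\nu a_\mu)$ vanish, whence $w=0$. Using \eqref{eq:bochner} once more, the $a_\mu$ are scalars. So $U$ is a joint eigenvector of the $\partial_\mu$, that is, a multiple of some $u'_{\iota(k)}$ with $|\iota(k)|=|k|$. The remaining properties of $\iota$ hold because $\varphi$ is multiplicative.
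\end{proof}

\section{Summary and Outlook}
\label{sec:outlook}

We have shown that a smooth unbounded factorization of one noncommutative spin manifold over another is the same thing as a Riemannian submersion between them. The homomorphism is recovered from the right action of the base. In the other direction, the module is a space of Clifford intertwiners, and the chirality of the base splits the Dirac operator into a vertical operator, a connection and a curvature term. The orientation cycle then supplies the estimate that makes the vertical operator a $KK$-cycle.

We worked throughout with unital algebras and in even dimensions, where the chirality is available. We expect that odd dimensions can be handled with an additional Clifford generator. Non-compact bases, which occur for the principal strata in \cite{KS2}, would require a local form of Proposition \ref{prop:monotone}. It would also be useful to know the exact class of noncommutative spin manifolds for which the curvature condition is automatic.

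Embeddings of positive codimension fall outside the exact factorizations considered here. For the fibres in Corollary \ref{cor:centre} the intrinsic Dirac operator is now available, and one may ask whether it is the finite part of a family of products as in \cite{SV}. For quotients that are not cut out by central elements, even the existence of such an operator remains to be understood.

\end{document}
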